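\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\SA}{\mathscr A}
\newcommand{\SAl}{\mathscr A_{\ell}}
\newcommand{\SAal}{\mathscr A_{a\ell}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfm}{\mathsf m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cech}{\v{C}ech}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

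\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of topological invariants\\ of gapped lattice states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
To a gapped lattice state with a compact Lie symmetry, Artymowicz, Kapustin and Yang attach a map from the cohomology at infinity of the sample to invariant polynomials. It generalizes the Hall conductance. We give a short, self-contained proof of their theorem that this map is well defined, under the same hypotheses. We write each derivation preserving the state as a sum of almost local observables preserving the state, by one linear rule which respects localization near all regions at once. This gives an explicit contracting homotopy of the \Cech\ complex. A finite recursion and one differentiation then take the place of cosheaf theory and deformation theory.
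\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

The Hall conductance of a gapped system in the plane can be read off from its ground state. One cuts the plane into three cones and splits the electric charge as $\sQ=\sQ_1+\sQ_2+\sQ_3$, so that each piece is localized near one cone and preserves the state. The commutator $[\sQ_1,\sQ_2]$ is then localized near the common vertex, and its expectation value is proportional to the conductance \cite{KS20}.

In higher dimensions such a splitting is the first term of a solution of the inhomogeneous Maurer--Cartan equation
\begin{equation}\label{eq:MC}
 \partial\sfp+\tfrac12[\sfp,\sfp]=\sQ .
\end{equation}
Artymowicz, Kapustin and Yang \cite{AKY} pose this equation in a differential graded Lie algebra (DGLA) of \Cech\ chains. They allow bosons and fermions, interactions decaying faster than any power, any compact Lie group $G$, and any sample $W\subseteq\RR^n$ which is a finite union of polyhedra. They pair $[\sfp,\sfp]$ with a \Cech\ cocycle $\beta$ on the boundary at infinity of $W$ and take the expectation value. Their main theorem \cite[Section 6.2]{AKY} says that the result is a $G$-invariant polynomial which depends only on the state and on the cohomology class of $\beta$.

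\subsection{Main Results and Outline}

We prove this theorem in full, including the existence of $\sfp$; it is Theorem~\ref{thm:main} below. The proof is simpler than that of \cite{AKY} in three ways.

First, we describe a derivation by a density, that is, a family of observables $f_x$ uniformly almost local at the points $x\in\ZZ^n$. Localization near a region becomes a condition on the operator norms $\|f_x\|$ alone. The quasi-adiabatic maps preserve this condition simply because they are bounded. The Lie bracket is a commutator of operators, so the Jacobi identity needs no proof.

Second, a derivation $\sF$ preserving a gapped state has a density $T_x\sF$ whose terms all preserve the state, and the rule $T_x$ does not refer to any region. Partial sums of this density form a partition of unity, and hence a $G$-equivariant contracting homotopy $h$ of the \Cech\ complex. In \cite{AKY}, acyclicity is obtained from a splitting for each pair of regions, an induction giving the cosheaf property, a passage to invariants of Fr\'echet $G$-modules, and Bredon's theorem on coflasque cosheaves. The formula for $h$ replaces these steps.

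Third, the substitution $\sfp\mapsto\sfp+\frac12h[\sfp,\sfp]$ makes \eqref{eq:MC} linear. So solutions exist, and any two are joined by a polynomial path of solutions. The invariant is a linear functional of $\sfp$ which kills boundaries and brackets, and its derivative along the path is zero. This replaces the inverse systems of nilpotent DGLAs, the gauge group action, and the homology of the commutator DGLA used in \cite{AKY}.

Section~\ref{sec:lattice} introduces densities and constructs $T_x$. Section~\ref{sec:cover} defines the DGLA of a cover and contracts it. Section~\ref{sec:invariants} proves the theorem. Appendix~\ref{app:LR} proves the propagation estimate used in Section~\ref{sec:lattice}. We take only definitions from \cite{AKY}. Apart from textbook operator theory, the results used without proof are two classical facts about polyhedra, stated in Section~\ref{sec:cones}.

\subsection{Related work}

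The closest predecessor of \cite{AKY}, and of this paper, is the work of Kapustin and Sopenko \cite{KS22} on lattices filling $\RR^n$; see also \cite{AKS}. Bricks, densities (there called $0$-chains) and the use of the Maurer--Cartan equation come from that work. It also contracts an infinite complex of currents indexed by tuples of sites. Our formula \eqref{eq:T} follows the lowest step of that contraction and is a pointwise form of the splitting in \cite[Section 2.3]{AKY}. Our observation is that this one step contracts the \Cech\ complex of every cover, so that no higher currents are needed. The passage from a partition of unity to a homotopy is the classical argument for fine sheaves.

The quasi-adiabatic maps go back to \cite{HW,Osborne}, and the filtered Hamiltonian density to Kitaev \cite{Kitaev}. The linearizing substitution is the Kuranishi map \cite{Kuranishi,Manetti}; see \cite{Getzler} for the inhomogeneous case. Our differentiation argument is the infinitesimal form of the gauge equivalence of \cite{GM} used in \cite{AKY}. The appendix combines the Lieb--Robinson argument \cite{LR,NSY} with a truncation of the interaction range, as in \cite{MKN}.

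For $G=U(1)$ and $n=2$, independence of the choices can also be checked directly; see \cite{KS20} and \cite[Corollary 2.6]{Drouot}. Kapustin and Xu \cite{KX} develop a related \Cech\ construction for groups of localized symmetries.

\section{Quantum lattice systems}\label{sec:lattice}

In this section we recall the setting of \cite{AKY}, translate it into the language of densities, and construct densities adapted to a gapped state.

The letter $d$ denotes the $\ell^\infty$ distance on $\RR^n$, and $B_x(r)$ is a closed ball. We write $u=O(s^{-\infty})$ if $(1+s)^ku$ is bounded for each $k$, uniformly in the points, bricks and radii on which $u$ and $s$ depend. A quantity which is both $O(s_1^{-\infty})$ and $O(s_2^{-\infty})$ is $O((s_1+s_2)^{-\infty})$. Constants $C$ may depend on $k$, $n$ and the given derivations, densities and regions, but not on points, times or test observables.

\subsection{Observables and derivations}

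A quantum lattice system is given by a countable set $\Lambda\subseteq\RR^n$ having at most $C(1+r)^n$ points in each ball of radius $r$, and by finite-dimensional $\ZZ_2$-graded Hilbert spaces $V_\lambda$, $\lambda\in\Lambda$. For bounded $X\subseteq\RR^n$, let $\SA(X)$ be the graded tensor product of the algebras $\mathrm{End}(V_\lambda)$ with $\lambda\in X$. It is a full matrix algebra, and its even elements commute with $\SA(X')$ when $X\cap X'=\varnothing$. The union of these algebras is $\SAl$, and its norm completion is $\SA$. Let $\fd\subseteq\SA$ be the real Lie algebra of even anti-hermitian elements whose normalized trace is zero.

Splitting each $\mathrm{End}(V_\lambda)$ into scalars and traceless operators gives $\SAl=\bigoplus_\Gamma\SA^0_\Gamma$. Here $\Gamma\subseteq\Lambda$ is finite and $\SA^0_\Gamma$ is spanned by products of traceless operators, one at each site of $\Gamma$. For $X\subseteq\RR^n$, the normalized partial trace $E_X$ over the sites outside $X$ keeps the summands with $\Gamma\subseteq X$ and kills the others. It is a conditional expectation, so it has norm one and extends to $\SA$.

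A \emph{brick} is a box $Y=\prod_j[l_j,m_j]$ with integers $l_j\le m_j$; we call $(l_1,\dots,l_n)$ its \emph{corner}. Let $\pi^Y$ keep the summands with $\Gamma\neq\varnothing$ whose smallest enclosing brick is $Y$. Checking on each summand gives
\[
 \pi^Y=\prod_{j=1}^n\bigl(E_{\{x_j\le m_j\}}-E_{\{x_j\le m_j-1\}}\bigr)\bigl(E_{\{x_j\ge l_j\}}-E_{\{x_j\ge l_j+1\}}\bigr),
\]
so $\|\pi^Y\|\le4^n$. For a brick $X$ we have $\sum_{Y\subseteq X}\pi^Y=E_X$ on $\fd$, and $\pi^YE_X=E_X\pi^Y=0$ unless $Y\subseteq X$.

\begin{definition}
For nonempty $U\subseteq\RR^n$, let $\fD(U)$ be the space of families $\sF=(\sF^Y)$, indexed by bricks, such that $\sF^Y\in\pi^Y\fd$ and
\[
 \|\sF^Y\|=O\bigl((\diam Y+d(Y,U))^{-\infty}\bigr).
\]
Put $\fD=\fD(\RR^n)$. Elements of $\fD(\{0\})$ are called \emph{anchored}, and for them we put $\Sigma\sF=\sum_Y\sF^Y\in\fd$.
\end{definition}

These are the spaces $\fD_{al}(U)$ of \cite{AKY}. Only polynomially many bricks lie in a ball of radius $r$. Hence the series $\Sigma\sF$ converges absolutely, and so does the series $\sF(a)=\sum_Y[\sF^Y,a]$ for $\sF\in\fD$ and $a\in\SAl$. If $X$ is a brick and $a\in\SA(X)$, then $E_X\sF(a)=[\sum_{Y\subseteq X}\sF^Y,a]$. Since a traceless matrix is determined by its commutators, the derivation $a\mapsto\sF(a)$ determines the family $(\sF^Y)$. We identify the two.

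\subsubsection*{Densities}

For $x\in\ZZ^n$ and $k\ge0$ put
\[
 \|a\|_{x,k}=\|a\|+\sup_{r\ge0}\,(1+r)^k\dist\bigl(a,\SA(B_x(r))\bigr).
\]
The \emph{almost local} observables, for which all these norms are finite, form a $*$-algebra $\SAal$. Changing $x$ gives equivalent norms. A best approximation $a_r\in\SA(B_x(r))$ of $a$ satisfies $\|a-a_r\|_{x,k}\le2(1+r)^{-1}\|a\|_{x,k+1}$, so $\SAl$ is dense in $\SAal$.

\begin{lemma}\label{lem:comm}
If $a,b\in\SAal$ and $a$ is even, then
\[
 \|[a,b]\|_{y,k}\le C(1+d(x,y))^{-k}\,\|a\|_{x,2k}\|b\|_{y,2k}.
\]
\end{lemma}
\begin{proof}
Normalize the two norms on the right to $1$ and let $\rho=d(x,y)$. Replacing $a,b$ by best approximations on $B_x(s),B_y(s)$ changes $[a,b]$ by at most $C(1+s)^{-2k}$. For $s=\rho/3>0$ the approximations commute. Thus $\|[a,b]\|\le C(1+\rho)^{-2k}$, which is also true for $\rho=0$. For $r\ge2\rho$ and $s=r/2$, both balls lie in $B_y(r)$. So for every $r$ the distance from $[a,b]$ to $\SA(B_y(r))$ is at most $C(1+\max(r,\rho))^{-2k}$, and the lemma follows.
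\end{proof}

\begin{definition}
A \emph{density} is a family $f=(f_x)_{x\in\ZZ^n}$ in $\fd$ with $\sup_x\|f_x\|_{x,k}<\infty$ for all $k$. It is \emph{confined to $U$} if $\|f_x\|=O(d(x,U)^{-\infty})$. We put $(\ad f)(a)=\sum_x[f_x,a]$ and call $f$ a density for $\ad f$.
\end{definition}

By Lemma~\ref{lem:comm}, this series converges absolutely in every norm of $\SAal$, and $\|(\ad f)(a)\|_{y,k}\le C\|a\|_{y,2k}$ for $k>n$. So $\ad f$ is a continuous derivation of $\SAal$. Applied termwise, it takes densities to densities.

\begin{prop}\label{prop:density}
\begin{enumerate}[i)]
\item For $\sF\in\fD(U)$, let $\sF_x$ be the sum of the $\sF^Y$ over the bricks with corner $x$. Then $(\sF_x)$ is a density for $\sF$ confined to $U$. In particular, $\sF$ extends continuously to $\SAal$.
\item If $f$ is a density confined to $U$, then $\ad f\in\fD(U)$. If $U=\{0\}$, then $\Sigma\ad f=\sum_xf_x$.
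\item If $\sF\in\fD(U)$ and $f$ is a density confined to $V$, then $(\sF(f_x))$ is a density for the commutator $[\sF,\ad f]$, confined both to $U$ and to $V$.
\end{enumerate}
\end{prop}
\begin{proof}
$i)$ There are at most $(r+1)^n$ bricks $Y$ with corner $x$ and diameter $r$. They lie in $B_x(r)$ and satisfy $d(x,U)\le r+d(Y,U)$. Hence the series for $\sF_x$ converges in each norm $\|\cdot\|_{x,k}$, and its sum is $O(d(x,U)^{-\infty})$ in that norm. Regrouping the series for $\sF(a)$ gives $\sF(a)=\sum_x[\sF_x,a]$ on $\SAl$.

$ii)$ For a brick $Y$ and $x\in\ZZ^n$, let $\rho=\max_{y\in Y}d(x,y)$. If $\rho\ge1$, then $\pi^Y$ kills $\SA(B_x(\rho-1))$. So $\|\pi^Yf_x\|$ is both $O(\rho^{-\infty})$ and $O(d(x,U)^{-\infty})$. Now $\diam Y+d(Y,U)\le3\rho+d(x,U)$, and $\sum_x(1+\rho)^{-n-1}$ is bounded uniformly in $Y$. Therefore
\[
 \sum_x\|\pi^Yf_x\|=O\bigl((\diam Y+d(Y,U))^{-\infty}\bigr),
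\]
and $\sF^Y=\sum_x\pi^Yf_x$ defines an element of $\fD(U)$. We have $\sum_Y\pi^Yf_x=\lim_rE_{B_x(r)}f_x=f_x$. The displayed bound lets us exchange the sums in $\sum_{x,Y}[\pi^Yf_x,a]$ for $a\in\SAl$, which gives $\sF=\ad f$. When $U=\{0\}$ it does the same for $\sum_{x,Y}\pi^Yf_x$.

$iii)$ By continuity of $\sF$,
\[
 [\sF,\ad f](a)=\sum_x\bigl(\sF([f_x,a])-[f_x,\sF(a)]\bigr)=\sum_x[\sF(f_x),a].
\]
The norm $\|[\sF_y,f_x]\|$ decays faster than any power in each of $d(x,y)$, $d(y,U)$ and $d(x,V)$, hence in $d(x,y)+d(x,U)+d(x,V)$. Summing over $y$ gives both confinement statements.
\end{proof}

Thus $\fD$ is a Lie algebra. The proof gives $[\sF,\sF']^Z=\sum_x\pi^Z\sF(\sF'_x)=\sum_{X,Y}\pi^Z[\sF^X,\sF'^{\,Y}]$, which is the series used to define the bracket in \cite{AKY}.

\subsection{Automorphisms}

Let $\sH\in\fD$. For a finite set $\cB$ of bricks, let $\tau^\cB_t$ be conjugation by the unitary $\exp(t\sum_{Y\in\cB}\sH^Y)$. The following form of the Lieb--Robinson bound is proved in Appendix~\ref{app:LR}.

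\begin{prop}\label{prop:dynamics}
As $\cB$ increases, $\tau^\cB_t$ converges pointwise to a strongly continuous group $\tau_t$ of $*$-automorphisms of $\SA$. For $a\in\SAal$,
\[
 \|\tau_t(a)\|_{x,k}\le C(1+|t|)^{4k}\|a\|_{x,2k},\qquad
 \tau_t(a)-a=\int_0^t\tau_s(\sH(a))\,ds .
\]
\end{prop}

An \emph{on-site action} of a compact Lie group $G$ is a family of even unitary representations on the spaces $V_\lambda$ whose derivatives $\fg\to\mathrm{End}(V_\lambda)$ are uniformly bounded. The resulting automorphisms $\alpha_g$ of $\SA$ commute with all $E_X$. So $g\cdot\sF=\alpha_g\sF\alpha_g^{-1}$ has brick components $\alpha_g(\sF^Y)$, and $G$ acts on each $\fD(U)$. The generator of $\alpha_{\exp t\xi}$ on $\SAl$ is
\[
 \sQ(\xi)=\sum_{\lambda\in\Lambda}[q_\lambda(\xi),\,\cdot\,],\qquad \xi\in\fg,
\]
where $q_\lambda(\xi)$ is the traceless part of the generator on $V_\lambda$. Grouping the sites into unit cubes gives a density for $\sQ(\xi)$. Hence $\sQ(\xi)\in\fD(W)$ whenever $\Lambda$ lies within a bounded distance of $W$.

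\subsection{States}

All states are assumed to vanish on odd elements. A derivation $\sF$ \emph{preserves} a state $\psi$ if $\psi\circ\sF=0$ on $\SAl$, or equivalently on $\SAal$. Let $\fD^\psi(U)$ consist of the elements of $\fD(U)$ which preserve $\psi$. Clearly $\fD^\psi=\fD^\psi(\RR^n)$ is a Lie algebra.

\begin{definition}
A state $\psi$ is \emph{gapped} if, for some $\sH\in\fD$ and $\Delta>0$,
\begin{equation}\label{eq:gap}
 -\ii\,\psi(a^*\sH(a))\ge\Delta\bigl(\psi(a^*a)-|\psi(a)|^2\bigr),\qquad a\in\SAl .
\end{equation}
\end{definition}

The next proposition contains everything we need from the gap. Let
\[
 \fd^\psi=\{a\in\fd:\ \psi([a,b])=0\text{ for all }b\in\SA\}.
\]

\begin{prop}\label{prop:T}
Let $\psi$ be a gapped state invariant under an on-site action of $G$. There are $G$-equivariant linear maps $T_x:\fD^\psi\to\fd^\psi$, $x\in\ZZ^n$, such that for every $U$ and every $\sF\in\fD^\psi(U)$, the family $(T_x\sF)$ is a density for $\sF$ confined to $U$.
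\end{prop}

We first fix the Hamiltonian. Inequality \eqref{eq:gap} holds for each $g\cdot\sH$, so after averaging every $\sH^Y$ over $G$ we may assume that $\sH$ is $G$-invariant. By continuity, \eqref{eq:gap} holds on $\SAal$. Adding a scalar $z$ to $a$ changes the left side by $-\ii\bar z\,\psi(\sH(a))$ and does not change the right side. Hence $\psi\circ\sH=0$, and so $\psi\circ\tau_t=\psi$.

Choose a real Schwartz function $w$ such that $\widehat w(\epsilon)=\int w(t)e^{\ii t\epsilon}dt$ is supported in $[-\Delta/2,\Delta/2]$ and $\widehat w(0)=1$. For $a\in\SA$ put
\[
 \cJ a=\int w(t)\,\tau_t(a)\,dt,\qquad
 \cK a=\int w(t)\int_0^t\tau_s(a)\,ds\,dt .
\]
These maps are bounded in the operator norm, commute with $G$, and preserve $\fd$ and $\fd^\psi$, because $\tau_t$ has these properties. By Proposition~\ref{prop:dynamics},
\begin{equation}\label{eq:JK}
 \|\cJ a\|_{x,k}+\|\cK a\|_{x,k}\le C\|a\|_{x,2k},\qquad \cJ a=a+\cK\sH(a)\qquad(a\in\SAal).
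\end{equation}
In particular, they take densities confined to $U$ to densities confined to $U$. We need two more properties.

\begin{lemma}\label{lem:JK}
\begin{enumerate}[i)]
\item If $a\in\fd\cap\SAal$, then $\cJ a\in\fd^\psi$.
\item If $f,f'$ are densities for $\sF,\sF'$, then $\bigl(\cK\sF(f'_x)+\cK\sF'(f_x)\bigr)$ is a density for $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
$i)$ Let $\Omega$ be the cyclic vector of the GNS representation of $\psi$. By Stone's theorem there is a self-adjoint $\widehat H$ with $\tau_t(c)\Omega=e^{\ii t\widehat H}c\,\Omega$ for $c\in\SA$. The observable $b=\cJ a-\psi(a)$ is almost local, so $\sH(b)\Omega=\ii\widehat Hb\Omega$. Also $\psi(b)=0$ and $b\Omega=\widehat w(\widehat H)(a-\psi(a))\Omega$. By \eqref{eq:gap} and the support of $\widehat w$,
\[
 \Delta\|b\Omega\|^2\le\langle b\Omega,\widehat Hb\Omega\rangle\le\tfrac12\Delta\|b\Omega\|^2 .
\]
Thus $b\Omega=0$. Since $b^*=-b$, we get $\psi(bc)=\psi(cb)=0$ for all $c\in\SA$.

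$ii)$ Let $c_{yx}=\cK[f_y,f'_x]$. Lemma~\ref{lem:comm} and \eqref{eq:JK} give $\|c_{yx}\|_{x,k}=O(d(x,y)^{-\infty})$. By Lemma~\ref{lem:comm} again, $\sum_{x,y}[c_{yx},a]$ converges absolutely for $a\in\SAal$. The density in question is $\sum_y(c_{yx}-c_{xy})$, so exchanging $x$ and $y$ shows that its derivation vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Put $\widetilde\sH_x=\cJ\sH_x=\sH_x+\cK\sH(\sH_x)$. By Lemma~\ref{lem:JK}, with $f=f'=(\sH_x)$, this is a density for $\sH$ with terms in $\fd^\psi$. Its terms are $G$-invariant. Define
\begin{equation}\label{eq:T}
 T_x\sF=\cJ\sF_x+\cK\sF(\widetilde\sH_x).
\end{equation}
This is linear and equivariant in $\sF$. For $\sF\in\fD^\psi(U)$, it is a density confined to $U$ by Proposition~\ref{prop:density}. It is a density for $\sF$ by Lemma~\ref{lem:JK}~$ii)$, since
\[
 T_x\sF-\sF_x=\cK\sH(\sF_x)+\cK\sF(\widetilde\sH_x).
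\]
The first term of \eqref{eq:T} lies in $\fd^\psi$ by Lemma~\ref{lem:JK}~$i)$. So does the second, because for $b\in\SAl$
\[
 \psi([\sF(\widetilde\sH_x),b])=\psi\bigl(\sF([\widetilde\sH_x,b])\bigr)-\psi([\widetilde\sH_x,\sF(b)])=0.\qedhere
\]
\end{proof}

\section{The DGLA attached to a cover}\label{sec:cover}

In this section we replace semilinear sets by cones, describe the DGLA in which \eqref{eq:MC} is posed, and write down its contracting homotopy.

\subsection{Semilinear sets and cones}\label{sec:cones}

A \emph{closed semilinear set} is a finite union of closed convex polyhedra; we consider only nonempty ones. Write $U\le V$ if $d(\cdot,V)$ is bounded on $U$. This implies $\fD(U)\subseteq\fD(V)$. Call $U$ and $V$ \emph{equivalent} if $U\le V\le U$. The meet $U\wedge V$ is the greatest lower bound for $\le$. The boundary at infinity $\widehat U\subseteq S^{n-1}$ consists of the directions of the rays $\le U$. A \emph{cover} of $W$ is a finite nonempty family $\fU=\{U_i\}_{i\in I}$ of closed semilinear sets whose union is equivalent to $W$. Another cover $\{V_j\}_{j\in J}$ \emph{refines} it through $\phi:J\to I$ if $V_j\le U_{\phi(j)}$ for all $j$.

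We use two classical theorems.
\begin{itemize}
\item (Minkowski--Weyl \cite[Theorem 19.1]{Rockafellar}.) Every nonempty polyhedron is the sum of a bounded polyhedron and a polyhedral cone.
\item (Hoffman \cite{Hoffman}.) If $P=\{y:v_j\cdot y\le0\text{ for }j=1,\dots,m\}$, there is a $C$ such that $d(x,P)\le C\max(0,v_1\cdot x,\dots,v_m\cdot x)$ for all $x\in\RR^n$.
\end{itemize}

By the first, every closed semilinear set is equivalent to a \emph{conical} one, that is, a finite union of polyhedral cones with vertex $0$. All the notions above depend only on equivalence classes, so from now on all semilinear sets are taken to be conical. Scaling shows that for such sets $U\le V$ means $U\subseteq V$. Hence $U\wedge V=U\cap V$ and $\widehat U=U\cap S^{n-1}$, and a cover satisfies $\bigcup_iU_i=W$.

\begin{lemma}\label{lem:cones}
For conical $U,V$ we have $d(x,U\cap V)\le C\bigl(d(x,U)+d(x,V)\bigr)$. Consequently, a density confined to $U$ and to $V$ is confined to $U\cap V$.
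\end{lemma}
\begin{proof}
If $v\cdot y\le0$ on a polyhedral cone $P$, then $v\cdot x\le\|v\|_1\,d(x,P)$. So for two polyhedral cones the claim is Hoffman's bound for the union of their defining inequalities. In general, apply this case to the pieces of $U$ and of $V$ nearest to $x$. There are finitely many pairs of pieces.
\end{proof}

\begin{corollary}\label{cor:bracket}
If $\sF\in\fD^\psi(U)$ and $\sF'\in\fD^\psi(V)$, then $[\sF,\sF']\in\fD^\psi(U\cap V)$. If $U\cap V=\{0\}$, then $\psi(\Sigma[\sF,\sF'])=0$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:density} and Lemma~\ref{lem:cones}, $(\sF(\sF'_x))$ is a density for $[\sF,\sF']$ confined to $U\cap V$. If $U\cap V=\{0\}$, then $\Sigma[\sF,\sF']=\sum_x\sF(\sF'_x)$, and $\psi$ vanishes on each term.
\end{proof}

\subsection{The equivariant \Cech\ complex}

Fix a lattice system \emph{on} $W$, which means that $d(\cdot,W)$ is bounded on $\Lambda$. Fix also a gapped state $\psi$ invariant under an on-site action of $G$. Let
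\[
 \fL(U)=\bigoplus_{k\ge1}\bigl(\fD^\psi(U)\otimes\Sym^k\fg^*\bigr)^G
\]
be the space of $G$-equivariant polynomial maps $\fg\to\fD^\psi(U)$ without constant term, with the pointwise bracket. Then $\sQ\in\fL(W)$.

\begin{lemma}\label{lem:central}
$\sQ$ is central in $\fL(W)$.
\end{lemma}
\begin{proof}
Let $\sF$ be the value at $\xi$ of an element of $\fL(W)$. Since $\exp t\xi$ fixes $\xi$, it fixes $\sF$, and hence each $\sF^Y$. So $\sQ(\xi)$ kills each $\sF^Y$, and therefore each $\sF_x$. By Proposition~\ref{prop:density}~$iii)$, $[\sQ(\xi),\sF]=0$.
\end{proof}

Let $\fU=\{U_i\}_{i\in I}$ be a cover of $W$. Let $\cE$ be the real exterior algebra on generators $e_i$, $i\in I$. Ordering $I$ gives it a basis of monomials $e_S$, $S\subseteq I$. Let $\partial$ be the odd derivation of $\cE$ with $\partial e_i=1$; it satisfies $\partial^2=0$. Put $U_S=\bigcap_{i\in S}U_i$ and $U_\varnothing=W$, and define
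\[
 \fM=\fM(\fU)=\bigoplus_{S\subseteq I}\fL(U_S)\otimes e_S\ \subseteq\ \fL(W)\otimes\cE .
\]
We write its elements as $\sfm=\sum_S\sfm_S\otimes e_S$. By Corollary~\ref{cor:bracket}, $\fM$ is a DGLA with differential $\partial$ and bracket $[\sF\otimes\omega,\sF'\otimes\omega']=[\sF,\sF']\otimes\omega\omega'$. We grade it by $|S|$. The element $\sQ=\sQ\otimes1$ is central and has degree $0$.

\begin{definition}\label{def:MC}
A \emph{twisted Maurer--Cartan element} is a solution of \eqref{eq:MC} of the form $\sfp=\sum_{k\ge1}\sfp_k$, where $\sfp_k\in\fM$ has degree $2k-1$ and is homogeneous of degree $k$ in $\xi\in\fg$.
\end{definition}

\begin{remark}
This is the shifted augmented \Cech\ complex of \cite{AKY}: an alternating chain $(\sF_{i_0\dots i_q})$ corresponds to $\sum\sF_{i_0\dots i_q}\otimes e_{i_0}\cdots e_{i_q}$, summed over all tuples. That paper allows power series in $\xi$, uses the grading $|S|-2k$, and takes $\sfp$ of degree $-1$. Since $|S|\le|I|$, its solutions are exactly those of Definition~\ref{def:MC}.
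\end{remark}

\subsection{A contracting homotopy}

\begin{prop}\label{prop:h}
There is a linear map $h:\fM\to\fM$ of degree $1$, preserving the degree in $\xi$, such that $\partial h+h\partial=1$.
\end{prop}
\begin{proof}
Partition $\ZZ^n$ into sets $Z_i$, $i\in I$, such that $d(x,U_i)=d(x,W)$ for $x\in Z_i$. For $\sF\in\fD^\psi(W)$ put
\[
 \chi_i\sF=\sum_{x\in Z_i}[T_x\sF,\,\cdot\,].
\]
By Proposition~\ref{prop:T}, the maps $\chi_i$ are linear and equivariant, their values preserve $\psi$, and $\sum_i\chi_i=1$. Suppose $\sF\in\fD^\psi(U_S)$. The density defining $\chi_i\sF$ is confined to $U_S$. It is also confined to $U_i$, since $d(x,U_i)\le d(x,U_S)$ on $Z_i$. By Lemma~\ref{lem:cones} and Proposition~\ref{prop:density}, $\chi_i$ therefore maps $\fL(U_S)$ into $\fL(U_S\cap U_i)$. Hence the operator
\[
 h(\sF\otimes\omega)=\sum_i\chi_i\sF\otimes e_i\omega
\]
on $\fL(W)\otimes\cE$ preserves $\fM$. Finally, $\partial(e_i\omega)+e_i\partial\omega=\omega$ gives $\partial h+h\partial=\sum_i\chi_i=1$.
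\end{proof}

\section{Topological invariants}\label{sec:invariants}

In this section we solve \eqref{eq:MC} and prove the main theorem. The remaining arguments are purely algebraic.

\subsection{The inhomogeneous Maurer--Cartan equation}

\begin{prop}\label{prop:MC}
Twisted Maurer--Cartan elements exist. A linear map $\ell$ on $\fM$ which vanishes on $\partial\fM$ and on $[\fM,\fM]$ takes the same value on all of them.
\end{prop}
\begin{proof}
For odd $\sfp\in\fM$ put $\kappa(\sfp)=\sfp+\frac12h[\sfp,\sfp]$. Each component of $h[\sfp,\sfp]$ involves only components of $\sfp$ of lower degree, and $\fM$ has finitely many degrees. So $\kappa$ is a bijection of the odd part of $\fM$, and its inverse is polynomial.

Let $R=\partial\sfp+\frac12[\sfp,\sfp]-\sQ$. Since $[[\sfp,\sfp],\sfp]=0$ and $\sQ$ is central, we have $\frac12\partial[\sfp,\sfp]=[\partial\sfp,\sfp]=[R,\sfp]$. With $\partial h=1-h\partial$ this gives
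\[
 \partial\kappa(\sfp)-\sQ=R-h[R,\sfp].
\]
The operator $h[\,\cdot\,,\sfp]$ raises degree, so it is nilpotent. Therefore
\begin{equation}\label{eq:linear}
 \sfp\text{ solves \eqref{eq:MC}}\quad\Longleftrightarrow\quad\partial\kappa(\sfp)=\sQ .
\end{equation}
As $\partial h\sQ=\sQ$, one solution is $\kappa^{-1}(h\sQ)$. Its components are
\begin{equation}\label{eq:recursion}
 \sfp_1=h\sQ,\qquad \sfp_k=-\tfrac12\sum_{j=1}^{k-1}h[\sfp_j,\sfp_{k-j}]\quad(k\ge2),
\end{equation}
and they have the degrees required in Definition~\ref{def:MC}.

Let $\sfp,\sfp'$ be two solutions. By \eqref{eq:linear}, $\sfp(s)=\kappa^{-1}\bigl((1-s)\kappa(\sfp)+s\kappa(\sfp')\bigr)$ is a polynomial path of solutions joining them. Fix $s\in\RR$ and let $D=\partial+[\sfp(s),\,\cdot\,]$. Equation \eqref{eq:MC} gives $D^2=[\sQ,\,\cdot\,]=0$, and its derivative in $s$ gives $D\dot\sfp(s)=0$. The operator $M=Dh+hD$ commutes with $D$. It is invertible, because $M-1$ raises degree. Hence $M^{-1}\dot\sfp(s)$ is $D$-closed, and
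\[
 \dot\sfp(s)=DhM^{-1}\dot\sfp(s)\in\partial\fM+[\fM,\fM].
\]
So the polynomial $\ell(\sfp(s))$ has zero derivative, and $\ell(\sfp)=\ell(\sfp')$.
\end{proof}

\subsection{Construction of the invariants}

The sets $\widehat U_i$ cover $\widehat W$. The nerve $N(\fU)$ of this cover consists of the nonempty $S\subseteq I$ with $U_S\ne\{0\}$. The cohomology used in \cite{AKY} is the colimit under refinement
\[
 \check H^\bullet_{CS}(\widehat W,\RR)=\varinjlim_{\fU}H^\bullet(N(\fU),\RR).
\]
We regard a $q$-cochain $\beta$ as a linear functional on the span of the $e_S$ with $S\in N(\fU)$ and $|S|=q+1$. Its coboundary is then $\beta\circ\partial$. An \emph{extension} of $\beta$ is a linear functional $\tilde\beta$ on $\cE$ which extends $\beta$ and vanishes outside degree $q+1$. We put
\[
 \langle\sfm,\tilde\beta\rangle=\sum_S\tilde\beta(e_S)\,\sfm_S\in\fL(W).
\]
For the extension by zero we write $\langle\sfm,\beta\rangle$; this is the pairing of \cite{AKY}. Elements of $\fL(\{0\})$ are called anchored, and $\Sigma$ and $\psi$ are applied to them pointwise in $\xi$.

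\begin{theorem}[Artymowicz--Kapustin--Yang]\label{thm:main}
Let $W\subseteq\RR^n$ be a closed semilinear set. Let $\psi$ be a gapped state of a quantum lattice system on $W$, invariant under an on-site action of a compact Lie group $G$. Then every cover $\fU$ of $W$ admits a twisted Maurer--Cartan element $\sfp$. For each such $\sfp$ and each $q$-cocycle $\beta$ on $N(\fU)$, the element $\langle[\sfp,\sfp],\beta\rangle$ is anchored, and
\[
 \nu_\psi(\beta)=\ii\,\psi\bigl(\Sigma\langle[\sfp,\sfp],\beta\rangle\bigr)
\]
is a real $G$-invariant polynomial on $\fg$. It depends only on $\psi$ and on the class of $\beta$ in $\check H^q_{CS}(\widehat W,\RR)$. It is zero for even $q$, and homogeneous of degree $(q+3)/2$ for odd $q$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:MC} provides $\sfp$. For $\sfm,\sfm'\in\fM$, the component $[\sfm,\sfm']_S$ is a sum of terms $\pm[\sfm_{S'},\sfm'_{S''}]$ with $U_{S'}\cap U_{S''}=U_S$. So by Corollary~\ref{cor:bracket},
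\begin{equation}\label{eq:character}
 \psi\bigl(\Sigma[\sfm,\sfm']_S\bigr)=0\qquad\text{whenever }U_S=\{0\}.
\end{equation}

\emph{Independence of $\sfp$.} Let $\tilde\beta$ be any extension of $\beta$. The cocycle condition says that $\tilde\beta(\partial e_S)=0$ unless $U_S=\{0\}$. Hence
\[
 \langle\partial\sfm,\tilde\beta\rangle=\sum_{S:\ U_S=\{0\}}\tilde\beta(\partial e_S)\,\sfm_S
\]
is anchored for every $\sfm\in\fM$, and we can put $\ell(\sfm)=\psi(\Sigma\langle\partial\sfm,\tilde\beta\rangle)$. The map $\ell$ kills boundaries because $\partial^2=0$, and brackets by \eqref{eq:character}. Since $\sQ$ has degree $0$, equation \eqref{eq:MC} gives $\langle[\sfp,\sfp],\tilde\beta\rangle=-2\langle\partial\sfp,\tilde\beta\rangle$. This element is therefore anchored, and
\begin{equation}\label{eq:nu}
 \ii\,\psi\bigl(\Sigma\langle[\sfp,\sfp],\tilde\beta\rangle\bigr)=-2\ii\,\ell(\sfp)
\end{equation}
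does not depend on $\sfp$, by Proposition~\ref{prop:MC}.

\emph{Independence of the cocycle.} Two extensions of $\beta$ differ only on monomials $e_S$ with $U_S=\{0\}$. By \eqref{eq:character}, the left side of \eqref{eq:nu} thus equals $\nu_\psi(\beta)$ for every extension. If $\beta$ is the coboundary of $\gamma$, take $\tilde\beta=\tilde\gamma\circ\partial$. Then $\ell=0$, so $\nu_\psi(\beta)=0$.

\emph{Independence of the cover.} Let $\fV$ refine $\fU$ through $\phi$. The algebra map $\phi_*:e_j\mapsto e_{\phi(j)}$ commutes with $\partial$, so it induces a DGLA map $\fM(\fV)\to\fM(\fU)$ which fixes $\sQ$. If $\sfp$ is a twisted Maurer--Cartan element for $\fV$, then $\phi_*\sfp$ is one for $\fU$, and
\[
 \langle[\phi_*\sfp,\phi_*\sfp],\tilde\beta\rangle=\langle[\sfp,\sfp],\tilde\beta\circ\phi_*\rangle .
\]
As $\tilde\beta\circ\phi_*$ is an extension of $\phi^*\beta$, we get $\nu_\psi(\beta)=\nu_\psi(\phi^*\beta)$. So $\nu_\psi$ descends to the colimit.

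\emph{Values.} The polynomial $\nu_\psi(\beta)$ is real because $\Sigma$ takes anti-hermitian values. It is $G$-invariant because $\Sigma$ is equivariant and $\psi$ is invariant. Finally, $[\sfp_j,\sfp_k]$ has degree $2(j+k)-2$ in $\fM$ and degree $j+k$ in $\xi$. It contributes only if $2(j+k)=q+3$, which proves the last assertion.
\end{proof}

\subsection{The Hall conductance}

Let $G=U(1)$, and divide $W=\RR^2$ into three convex sectors with vertex $0$. The nerve is the boundary of a triangle. Let $\beta$ be $1$ on $e_1e_2$ and $0$ on the other two edges. By \eqref{eq:recursion}, $\sfp_1=\sum_i\sQ_i\otimes e_i$ with $\sQ_i=\chi_i\sQ$. Hence
\[
 \nu_\psi(\beta)=2\ii\,\psi(\Sigma[\sQ_1,\sQ_2]),
\]
which is the formula for the Hall conductance in \cite[Section 6.3]{AKY}.

\begin{remark}
The interpretation of $\nu_\psi$ in \cite{AKY} as an obstruction to gauging also follows, for any $G$ and $W$. Suppose that $\sQ=\sum_i\sQ_i$ with commuting $\sQ_i\in\fL(U_i)$. Then $\sfp=\sum_i\sQ_i\otimes e_i$ solves \eqref{eq:MC} with $[\sfp,\sfp]=0$, so $\nu_\psi$ vanishes on the cocycles of $\fU$. An equivariant local action of $\fg$-valued functions on $\Lambda$, extending $\sQ$ and preserving $\psi$, supplies such $\sQ_i$ for every cover: let $\sQ_i(\xi)$ be the action of $\mathbf 1_{\Lambda_i}\xi$, where $\Lambda=\bigsqcup_i\Lambda_i$ and $\Lambda_i\le U_i$.
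\end{remark}

\appendix
\section{Propagation estimates}\label{app:LR}

Here we prove Proposition~\ref{prop:dynamics}. Let $|Y|$ be the number of integer points of a brick $Y$, and put
\[
 v=2\sup_{x\in\ZZ^n}\sum_{Y\ni x}|Y|\,\|\sH^Y\|<\infty .
\]
Two bricks which meet share an integer point. Hence $\sum_{Y\cap X\neq\varnothing}2|Y|\,\|\sH^Y\|\le v|X|$ for every brick $X$.

\begin{lemma}\label{lem:LR}
Suppose all bricks of $\cB$ have diameter at most $R$, where $R\ge1$. Let $X,Z$ be bricks with $d(X,Z)\ge mR$ for an integer $m\ge0$. Then for $a\in\SA(X)$ and even $b\in\SA(Z)$,
\[
 \|[\tau^\cB_t(a),b]\|\le2|X|\,\|a\|\,\|b\|\,\frac{(v|t|)^m}{m!}.
\]
\end{lemma}
\begin{proof}
By symmetry we may take $t\ge0$. We use induction on $m$, the case $m=0$ being trivial. For $m\ge1$, let $u(t)=[\tau^\cB_t(a),b]$, and let $c(t)$ be the sum of $\tau^\cB_t(\sH^Y)$ over the $Y\in\cB$ which meet $X$. Then $u(0)=0$ and
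\[
 \dot u=[[c,\tau_t^\cB(a)],b]=[c,u]-[\tau^\cB_t(a),[c,b]].
\]
The term $[c,u]$ generates unitary conjugations, so variation of constants gives $\|u(t)\|\le2\|a\|\int_0^t\|[c(s),b]\|\,ds$. Each $Y$ occurring in $c$ has $d(Y,Z)\ge(m-1)R$. By induction, $\|[c(s),b]\|\le v|X|\,\|b\|\,(vs)^{m-1}/(m-1)!$. Integrating gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dynamics}]
Let $R\ge\max(1,t^2)$ be an integer and let $a\in\SA(B_x(R))$. Put $B=B_x(3R^2)$, and let $\cB_R$ consist of the bricks in $B$ of diameter at most $R$. Then $\tau_s^{\cB_R}(a)\in\SA(B)$ for all $s$. For finite $\cB\supseteq\cB_R$, differentiating $\tau^\cB_{t-s}\tau_s^{\cB_R}(a)$ in $s$ gives
\[
 \|\tau^\cB_t(a)-\tau_t^{\cB_R}(a)\|\le|t|\sup_{|s|\le|t|}\ \sum_{Y\notin\cB_R,\ Y\cap B\ne\varnothing}\|[\sH^Y,\tau_s^{\cB_R}(a)]\| .
\]
The bricks of diameter greater than $R$ contribute $O(R^{-\infty})\|a\|$, by the decay of $\|\sH^Y\|$. Each remaining brick is not contained in $B$, so its distance from $B_x(R)$ is at least $3R^2-2R\ge R^2$. By Lemma~\ref{lem:LR} with $m=R$, these bricks contribute at most a polynomial in $R$ times $\|a\|(v\sqrt R)^R/R!$. Altogether,
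\begin{equation}\label{eq:approx}
 \|\tau^\cB_t(a)-\tau_t^{\cB_R}(a)\|\le CR^{-2k}\|a\|\qquad\text{for every }k,
\end{equation}
uniformly in $\cB$.

So for local $a$ the net $\tau^\cB_t(a)$ is Cauchy, uniformly for bounded $t$. The maps $\tau^\cB_t$ are isometric, so the same holds for all $a\in\SA$. The limit $\tau_t$ is then a strongly continuous group of $*$-automorphisms. For local $a$, the integral formula is the limit of the corresponding formula for $\tau_t^\cB$. It extends to $\SAal$ by continuity of $\sH$.

Now let $a\in\SAal$. Approximating $a$ on $B_x(R)$ and using \eqref{eq:approx} gives
\[
 \dist\bigl(\tau_t(a),\SA(B_x(3R^2))\bigr)\le CR^{-2k}\|a\|_{x,2k},\qquad R\ge\max(1,t^2).
\]
Given $r\ge0$, take $R=\lfloor\sqrt{r/3}\rfloor$. If $R\ge\max(1,t^2)$, this bounds the quantity $(1+r)^k\dist(\tau_t(a),\SA(B_x(r)))$ by $C\|a\|_{x,2k}$. Otherwise $r\le C(1+|t|)^4$, and the same quantity is at most $C(1+|t|)^{4k}\|a\|$.
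\end{proof}

\end{document}
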